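\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,lmodern,enumerate}
\usepackage{microtype}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\lpt}{lpt}
\DeclareMathOperator{\lct}{lct}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Transversals of Heaviest Paths, Cycles, and Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph of order $n$ whose edges carry arbitrary positive weights.
We prove that
\begin{itemize}
\item if $G$ is connected and has cyclomatic number $r$, then
$O\bigl(\sqrt{\min\{n,r+1\}}\bigr)$ vertices meet all paths of maximum weight,
and the same holds for cycles if $G$ is $2$-connected,
\item if the maximum-weight subdivisions in $G$ of a connected multigraph with $m$ edges
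pairwise intersect, then $O(\sqrt{mn})$ vertices meet all of them, and
\item if $G$ is $3$-connected and $n^{-1/2}\le\epsilon\le 1/4$, then $O(\epsilon n)$ vertices meet
all cycles whose weight is at least $1-\epsilon$ times the maximum, which is best possible.
\end{itemize}
The first result extends the square-root bound of Norin, Steiner, Thomass\'e, and Wollan to weighted graphs
and lets the cyclomatic number replace the order.
The second improves a bound of order $n^{2/3}$ due to Kierstead and Ren, even without weights.
\end{abstract}

\section{Introduction}
Gallai~\cite{ga} asked whether the longest paths of a connected graph always share a vertex,
and Walther~\cite{wa} showed that they need not.
This leaves the problem of bounding $\lpt(G)$, the least number of vertices meeting
all longest paths of a connected graph $G$, and its counterpart $\lct(G)$
for the longest cycles of a $2$-connected graph.

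Graphs are finite and simple, while multigraphs may have loops and parallel edges.
In a \emph{weighted graph} every edge $e$ has a real weight $w(e)>0$,
and the weight $w(F)$ of a subgraph $F$ is the sum of the weights of its edges.
A family $\F$ of subgraphs is \emph{intersecting} if every two members share a vertex,
and $\tau(\F)$ is the least size of a vertex set that meets all members.
The \emph{cyclomatic number} of a connected graph $G$ is $\abs{E(G)}-\abs{V(G)}+1$.

For graphs of order $n$, Rautenbach and Sereni~\cite{rs} proved that
$\lpt(G)\le\lceil n/4-n^{2/3}/90\rceil$ and $\lct(G)\le\lceil n/3-n^{2/3}/36\rceil$.
Both bounds were lowered to $O(n^{3/4})$ by Long, Milans, and Munaro~\cite{lmm},
to $O(n^{2/3})$ by Kierstead and Ren~\cite{kr},
and to $\sqrt{8n}$ by Norin, Steiner, Thomass\'e, and Wollan~\cite{nstw}.
Wang and Zhao~\cite{wz} recently showed that both parameters can be as large as $\Omega(\log n)$.
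They also announced an upper bound of $n^{1/3+o(1)}$, whose proof we have not seen.
The papers~\cite{lmm,kr} treat, more generally, intersecting families of largest subdivisions
of a multigraph with $m$ edges.
In that setting the best bound we know of is $5n^{2/3}$ for $n\ge m^6$~\cite{kr}.

The published sublinear bounds rely on the fact that a cycle with many vertices is long.
This fails in weighted graphs, for which we are not aware of any earlier sublinear bound.
Here we prove a square-root bound for arbitrary weights and arbitrary subdivisions
(Theorem~\ref{theorem1}), in which parts of the graph of simple structure are not counted.
In particular, $\lpt(G)$ and $\lct(G)$ are at most $59\sqrt r+74$,
where $r$ is the cyclomatic number.
This is asymptotically smaller than all the bounds above, including the announced one,
whenever $r\le n^{2/3-\gamma}$ for a fixed $\gamma>0$.
We also determine how many vertices are needed, up to a constant factor,
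to meet all nearly heaviest cycles (Theorem~\ref{theorem2}).
For paths and cycles in general unweighted graphs, and as a function of $n$ alone,
we do not improve on the bounds of~\cite{nstw,wz}.

\section{Results}
Let $\F$ be a non-empty intersecting family of connected subgraphs of a graph $G$,
and let $\tau=\tau(\F)$.
For $S\subseteq V(G)$, the \emph{cost} $\mu(S)$ is the least size of a vertex set
that meets every member of $\F$ meeting $S$.
For a subgraph $H$, we write $\mu(H)$ for $\mu(V(H))$.

The cost is monotone and subadditive, and a single vertex has cost at most $1$.
Hence a path of cost $c$ has an initial segment of any prescribed integer cost $c'\le c$,
and the rest of the path has cost at least $c-c'$.
We use this repeatedly.
Every member of $\F$ has cost $\tau$, and every set of cost less than $\tau$ is avoided by some member.

Our first lemma contains two further properties.
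Part (b) is a standard fact about brambles, compare~\cite{bbr}.

\begin{lemma}\label{lemma1}
\leavevmode
\begin{enumerate}[(a)]
\item Let $S,T,U\subseteq V(G)$ and let $s$ be a positive integer.
If $\mu(S)$ and $\mu(T)$ are at least $s+\mu(U)$,
then $G-U$ contains $s$ disjoint paths between $S\setminus U$ and $T\setminus U$.
\item Some path of $G$ has cost $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise, by Menger's theorem, a set $X$ of fewer than $s$ vertices meets all such paths.
Let $Y$ be a set of $\mu(U)$ vertices meeting every member that meets $U$.
Since $\abs{X\cup Y}<\mu(S)$, some member $F$ meets $S$ and avoids $X\cup Y$.
By the choice of $Y$, it also avoids $U$.
Likewise, some member $F'$ meets $T$ and avoids $X\cup U$.
The graph $F\cup F'$ is connected, which contradicts the choice of $X$.

(b) Consider the pairs $(P,F)$ where $P$ is a path and $F\in\F$ meets $P$ exactly in its last vertex.
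Such pairs exist, since $P$ may be a single vertex.
Choose one for which $P$ has the most vertices.
If a member $F'$ avoided $P$, we could extend $P$ inside $F$ until it first meets $F'$,
and obtain a pair with a longer path.
Hence $P$ meets all members.
\end{proof}

\noindent
For an integer $d\ge0$, a \emph{$d$-skeleton} of $G$ is a non-empty set $B\subseteq V(G)$
such that every component of $G-B$ has at most $d$ neighbors in $B$ and tree-width less than $d$.
In particular, $V(G)$ is a $0$-skeleton.

\begin{lemma}\label{lemma2}
If $B$ is a $d$-skeleton of size $b$ and $\tau>2d$, then every path $Q$ satisfies
\[\mu(Q)\le (d+1)\bigl(\abs{V(Q)\cap B}+1\bigr).\]
Consequently, for $1\le j\le t$, among any $t$ disjoint paths there are $j$
whose costs add up to at most $j(d+1)(b/t+1)$.
\end{lemma}
\begin{proof}
Suppose that a member of $\F$ lies in a component $D$ of $G-B$.
Then every member meets $D$, and so it lies in $D$ or contains one of the at most $d$ neighbors of $D$.
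By the Helly property of subtrees, one bag of an optimal tree-decomposition of $D$
meets all members that lie in $D$.
This gives $\tau\le 2d$, a contradiction.

Hence every member that meets a component of $G-B$ contains a neighbor of that component.
As $Q$ meets at most $\abs{V(Q)\cap B}+1$ components, the first statement follows.
For the second, take the $j$ paths with the fewest vertices in $B$.
\end{proof}

\noindent
The next lemma turns a heavy path into a heavy cycle at a small additional cost.
The zigzag argument in the second half of its proof is due to Ma, Ning, and Zhao~\cite{mnz},
who used it to extend a theorem of Bondy and Locke~\cite{bl}.
We include it because we need it with weights.

\begin{lemma}\label{lemma3}
Let $G$ be weighted, let $B$ be a $d$-skeleton of size $b$, and let $\tau>2d$.
Suppose that a path of $G$ consists of three consecutive, disjoint, non-empty subpaths $A$, $M$, and $A'$,
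where $\mu(A)=\mu(A')=t\ge3$.
Then $G$ has a $2$-connected subgraph $H$ that contains $M$,
contains a cycle of weight at least $w(M)/6$, and satisfies
\[\mu(H)\le\mu(M)+2t+3(d+1)(b/t+1).\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma1}(a), there are $t$ disjoint paths from $A$ to $A'$
with no internal vertex in $A\cup A'$.
Select three of them as in Lemma~\ref{lemma2}.
Let $P$ be the shortest subpath of $AMA'$ containing their six ends,
and let $H$ be the union of $P$ and the selected paths.
Then $H$ contains $M$ and satisfies the bound on the cost.

Let $z$ be a vertex of $H$.
Every vertex of $H-z$ is joined to $P-z$ in $H-z$.
If $z$ is an internal vertex of $P$, then a selected path avoiding $z$ joins the two components of $P-z$.
Indeed, if $z$ lies in $M$, then any selected path avoiding $z$ will do.
If $z$ lies in $A$ or in $A'$, then we take the selected path that contains the corresponding end of $P$.
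Thus $H$ is $2$-connected.

Contract the paths $A\cap P$ and $A'\cap P$ of $H$ to vertices $a$ and $a'$, keeping parallel edges,
and let $P^*$ be the path $aMa'$ arising from $P$.
In the resulting multigraph, choose three internally disjoint paths $Q_1,Q_2,Q_3$ from $a$ to $a'$
whose union $\Theta$ has as few edges outside $P^*$ as possible.
A \emph{rung} is a non-trivial subpath of $P^*$ that has both ends in $\Theta$
but has no edge and no internal vertex in $\Theta$.
Every edge of $P^*$ lies in $\Theta$ or in a rung.

Suppose that a rung has both ends on one path $Q_i$.
Since $P^*$ contains no cycle, the subpath of $Q_i$ between these ends has an edge outside $P^*$.
Replacing this subpath by the rung contradicts the choice of $\Theta$.
So every rung joins internal vertices of two different paths $Q_i$.

Suppose next that two rungs between $Q_1$ and $Q_2$ have their ends in strictly opposite orders on these paths.
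Use the two rungs to exchange the final parts of $Q_1$ and $Q_2$.
The two discarded subpaths form a cycle with the rungs, so they contain an edge outside $P^*$.
This again contradicts the choice of $\Theta$.
Hence the rungs between $Q_1$ and $Q_2$ can be numbered so that their ends
occur in non-decreasing order on both paths.
A vertex is an end of at most two rungs.
Therefore the odd-numbered rungs are pairwise disjoint, and so are the even-numbered ones.

Each of these two classes yields two paths from $a$ to $a'$:
start along $Q_1$ or along $Q_2$, and change sides at every rung of the class.
Together, the four paths cover twice every edge of $Q_1$, of $Q_2$, and of the rungs between them.
Each of them forms a cycle with $Q_3$.
Doing the same for the other two pairs of indices,
we obtain twelve cycles that cover every edge of $M$ at least twice.
One of them contains edges of $M$ of total weight at least $w(M)/6$.
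Inserting subpaths of $A\cap P$ and $A'\cap P$ turns it into the desired cycle of $H$.
\end{proof}

\noindent
We come to the main result.
Its proof ends by rerouting a member of $\F$ through a cycle that it avoids,
as is done for unweighted graphs in~\cite{nstw}.
The main task is to find a cycle that is both avoidable and heavy enough.
In doing so we have to disregard the weight near the ends of the subdivided edges,
which need not lie on any cycle.
The constants have not been optimized.

\begin{theorem}\label{theorem1}
Let $R$ be a connected multigraph with $m\ge1$ edges,
and let $G$ be a weighted graph with a $d$-skeleton of size $b$.
If $\F$ is an intersecting family of subdivisions of $R$ in $G$,
each of maximum weight among all subdivisions of $R$ in $G$, then
\[\tau(\F)\le 24\sqrt{m(d+1)b}+40m+11d+12.\]
In particular, $\tau(\F)\le24\sqrt{mn}+40m+12$ if $G$ has order $n$.
\end{theorem}
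\begin{proof}
Let $B$ be the skeleton, let $N=(d+1)b$, and let
\[
t=\left\lceil\sqrt{N/m}\,\right\rceil+2,\qquad
x=\left\lceil\sqrt{12b/(d+1)}\,\right\rceil,\qquad
s=\left\lceil 13m+12b/x\right\rceil.
\]
Set
\[K=(d+1)(x+10)+s+(4m+5)t+8N/t.\]
The four terms of $K$ are at most
$\sqrt{12N}+11(d+1)$, $\sqrt{12N}+13m+1$, $9\sqrt{mN}+27m$, and $8\sqrt{mN}$, respectively.
Hence $K$ is at most the claimed bound.
Suppose that $\tau=\tau(\F)>K$.
Then $\tau>2d$, so Lemmas~\ref{lemma2} and~\ref{lemma3} apply.

For each $F\in\F$, fix a decomposition into $m$ \emph{branches}, one for each edge of $R$.
A branch is a path $v_0\ldots v_p$, except that $v_0=v_p$ if the edge is a loop.
Call a vertex $v_i$ with $0<i<p$ \emph{inner} if
\begin{equation}\label{e1}
\mu(\{v_1,\ldots,v_{i-1}\})\ge 2t
\quad\text{and}\quad
\mu(\{v_{i+1},\ldots,v_{p-1}\})\ge t.
\end{equation}
The inner vertices of a branch form a possibly empty subpath.
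Let $F^\circ$ be the union of these disjoint subpaths, and let $U(F)=V(F)\setminus V(F^\circ)$.
The other vertices of a branch are covered by an initial segment of cost at most $2t+1$
and a final segment of cost at most $t+1$.
Therefore
\begin{equation}\label{e2}
\mu(U(F))\le m(3t+2)\le 4mt.
\end{equation}

Choose $F_0\in\F$ such that $w(F_0^\circ)$ is maximum.
Since $\mu(F_0)=\tau>4mt+m$, the graph $F_0^\circ$ has more than $m$ vertices, and so it has an edge.
Cut each of its paths at every $x$-th vertex of $B$.
This partitions the edges of $F_0^\circ$ into at most $m+b/x$ paths,
each with at most $x+1$ vertices in $B$.
Let $P$ be the heaviest of them.
By the choice of $s$ and by Lemma~\ref{lemma2},
\begin{equation}\label{e3}
w(P)\ge\frac{w(F_0^\circ)}{m+b/x}\ge\frac{12\,w(F_0^\circ)}{s-m}
\quad\text{and}\quad
\mu(P)\le(d+1)(x+2).
\end{equation}

By~\eqref{e1}, the branch containing $P$ has a subpath made of four consecutive disjoint paths
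$A$, $P'$, $P$, and $A'$, where $\mu(A)=\mu(P')=\mu(A')=t$.
Let $q=N/t+d+1$.
Lemma~\ref{lemma3}, applied with $M=P'P$, yields a $2$-connected graph $H_1$
and a cycle $Z$ in $H_1$ such that
\begin{equation}\label{e4}
w(Z)\ge w(P)/6
\quad\text{and}\quad
t\le\mu(H_1)\le(d+1)(x+2)+3t+3q.
\end{equation}

Next, we enlarge $H_1$ so that it has many connections to each member of $\F$.
Since $\tau>s+4mt+2t$, the path given by Lemma~\ref{lemma1}(b)
contains three consecutive disjoint subpaths of costs $t$, $s+4mt$, and $t$.
Lemma~\ref{lemma3} yields a $2$-connected graph $H_2$ with
\[s+4mt\le\mu(H_2)\le s+4mt+2t+3q.\]
By Lemma~\ref{lemma1}(a), there are $t$ disjoint, possibly trivial, paths between $H_1$ and $H_2$.
By Lemma~\ref{lemma2}, two of them have total cost at most $2q$.
Let $H$ be the union of these two paths with $H_1$ and $H_2$.
Then $H$ is $2$-connected, contains $Z$, and satisfies
\[s+4mt\le\mu(H)\le(d+1)(x+2)+s+(4m+5)t+8q=K<\tau.\]
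Hence some $F\in\F$ is disjoint from $H$.

By~\eqref{e2} and Lemma~\ref{lemma1}(a), the graph $G-U(F)$ contains $s$ disjoint paths from $H$ to $F^\circ$.
We may assume that their internal vertices lie outside $H\cup F$.
Since $F^\circ$ consists of at most $m$ paths,
at least $s-m$ edge-disjoint subpaths of $F^\circ$ join consecutive ends of these $s$ paths.
Let $D$ be the lightest such subpath.
The choice of $F_0$, \eqref{e3}, and~\eqref{e4} give
\[w(D)\le\frac{w(F^\circ)}{s-m}\le\frac{w(F_0^\circ)}{s-m}\le\frac{w(P)}{12}\le\frac{w(Z)}{2}.\]

Let $Q$ and $Q'$ be the two paths from $H$ to the ends of $D$,
and let $y$ and $y'$ be their ends in $H$.
As $H$ is $2$-connected, it contains two disjoint paths from $\{y,y'\}$ to $Z$,
each meeting $Z$ only in its last vertex.
Together with the heavier arc of $Z$ between their last vertices,
they form a path $D'$ from $y$ to $y'$ of weight at least $w(Z)/2$.
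Both $Q$ and $Q'$ have positive weight.
Hence replacing $D$ by $Q\cup D'\cup Q'$ turns $F$ into a heavier subdivision of $R$,
which is a contradiction.
\end{proof}

\noindent
Since $\tau(\F)\le n$ as well, Theorem~\ref{theorem1} gives $\tau(\F)=O(\sqrt{mn})$ for all $m$ and $n$.
Paths are the subdivisions of an edge and cycles are the subdivisions of a loop.
For these we obtain the following bounds.

\begin{corollary}\label{corollary1}
Let $G$ be a connected weighted graph of order $n\ge2$ and cyclomatic number $r$.
Some set of at most
\[\min\left\{24\sqrt n+52,\ 59\sqrt r+74\right\}\]
vertices meets every path of maximum weight.
If $G$ is $2$-connected, then the same holds for the cycles of maximum weight.
In particular, this expression bounds $\lpt(G)$ and, if $G$ is $2$-connected, $\lct(G)$.
\end{corollary}
\begin{proof}
If two heaviest paths were disjoint, then a minimal path joining them,
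together with the heavier part of each, would be a heavier path.
If two heaviest cycles of a $2$-connected graph were disjoint, then two disjoint minimal paths joining them,
together with the heavier arc of each, would form a heavier cycle.
So both families are int\-er\-secting, and the first bound is Theorem~\ref{theorem1} with $m=1$.

If $r=0$, then $G$ is a tree and one vertex suffices by the Helly property.
Otherwise, let $G'$ arise from $G$ by repeatedly deleting vertices of degree $1$.
Since $\sum_{v\in V(G')}(d_{G'}(v)-2)=2r-2$,
at most $2r-2$ vertices have degree at least $3$ in $G'$.
Let $B$ be the set of these vertices or, if $G'$ is a cycle, let $B$ consist of one vertex of $G'$.
Every component of $G-B$ is a tree with at most two neighbors in $B$.
Thus $B$ is a $2$-skeleton of size at most $2r$,
and Theorem~\ref{theorem1} gives the bound $24\sqrt{6r}+74\le59\sqrt r+74$.
\end{proof}

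\noindent
The examples of Wang and Zhao~\cite{wz} show that a bound in terms of $r$ must grow at least logarithmically.
We do not know the right order of magnitude in Corollary~\ref{corollary1}.
For nearly heaviest cycles, however, the same method gives the right order.

\begin{theorem}\label{theorem2}
Let $G$ be a $3$-connected weighted graph of order $n$,
let $W$ be the maximum weight of a cycle of $G$, and let $0\le\epsilon\le1/4$.
If $\F$ is the family of all cycles of weight at least $(1-\epsilon)W$, then
\[\tau(\F)\le24\epsilon n+18\sqrt n+8.\]
For the complete graph of order $n\ge4$ with unit weights, $\tau(\F)>\epsilon n$.
\end{theorem}
\begin{proof}
The last statement holds because deleting at most $\epsilon n$ vertices from $K_n$
leaves a cycle of length at least $(1-\epsilon)n\ge3$.

Suppose that two cycles $C,C'\in\F$ are disjoint,
and take three disjoint paths between them with no internal vertex in $C\cup C'$.
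Any two of these paths form a cycle with the arcs of $C$ and $C'$ that contain the ends of the third.
The three cycles obtained in this way cover every edge of $C\cup C'$ twice, and they also use other edges.
So one of them has weight more than $\frac23(w(C)+w(C'))\ge W$, which is impossible.
Hence $\F$ is intersecting.

Let $t=\lceil3\sqrt n\,\rceil$ and $x=\lceil24n(\epsilon+1/t)\rceil$.
Then
\[K:=x+3t+3n/t+4\le24\epsilon n+18\sqrt n+8.\]
Suppose that $\tau=\tau(\F)>K$.
In particular, $x<n$.
Let $C_0$ be a cycle of weight $W$.
It has at least $\tau>x+1$ vertices,
and its edges can be partitioned into at most $\lceil n/x\rceil\le2n/x$ paths with at most $x$ edges each.
The heaviest of these paths, say $P$, satisfies
\[w(P)\ge\frac{xW}{2n}\ge12(\epsilon+1/t)W
\quad\text{and}\quad
\mu(P)\le x+1.\]
The path $C_0-V(P)$ has cost at least $\tau-x-1\ge3t$.
Hence $C_0$ contains four consecutive disjoint paths $A$, $P'$, $P$, and $A'$
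with $\mu(A)=\mu(P')=\mu(A')=t$.
Apply Lemma~\ref{lemma3} with $B=V(G)$, $d=0$, and $M=P'P$.
We obtain a $2$-connected graph $H$ with $t\le\mu(H)\le K$
that contains a cycle of weight at least $2(\epsilon+1/t)W$.

Some $C\in\F$ is disjoint from $H$.
By Lemma~\ref{lemma1}(a), there are $t$ disjoint paths from $H$ to $C$ with no internal vertex in $H\cup C$.
Two of their ends bound an arc of $C$ of weight at most $W/t$.
As at the end of the proof of Theorem~\ref{theorem1},
this arc can be replaced by a path through $H$ of weight more than $(\epsilon+1/t)W$.
The resulting cycle has weight more than
\[(1-\epsilon)W-W/t+(\epsilon+1/t)W=W,\]
which is a contradiction.
\end{proof}

\end{document}
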